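\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\E{{\mathbb E}}
\def\C{{\cal C}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\begin{document}

\title{Power savings for triple intersections of unit circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os asked how many unit circles can each contain three of $n$ points in the plane. We obtain a bound of the form $O(n^{2-\delta})$ for all sets of algebraic points of bounded height, of any degree, and for all sets of polynomial height in any number field. We also bound by $O(n^{2-\delta})$ the number of triple points of three arbitrary families of unit circular arcs, provided that two of the families have few intersecting pairs. The earlier bounds of this form, starting with that of Elekes, Simonovits, and Szab\'o~\cite{ESSz}, require the points to lie on algebraic curves.
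\end{abstract}

\noindent{\bf Keywords.} Combinatorial geometry, unit circles, heights, cuttings.

\section{Introduction}

Let $S$ be a set of $n$ points in the plane. We wish to bound the number of unit circles that contain at least three points of $S$. Their centers are the \emph{triple points} of the $n$ unit circles centered at the points of $S$. The trivial bound is $O(n^2)$, and Elekes~\cite{El} constructed sets with $\Omega(n^{3/2})$ such circles. Erd\H os conjectured that their number is $o(n^2)$. Proofs of this were announced in December 2026 (see \cite{Bl,So}), but we know of no bound with an exponent below $2$.

Such a bound is known when the circles form three families, each passing through a fixed point. Elekes, Simonovits, and Szab\'o~\cite{ESSz} obtained $O(n^{2-\delta})$ in this case, Raz, Sharir, and Solymosi~\cite{RSS} obtained $O(n^{11/6})$, and Solymosi and Zahl~\cite{SZ} obtained $O(n^{12/7})$. These results belong to the theory of Elekes and Szab\'o~\cite{ESz,RSdZ}. They use the fact that each circle has a single algebraic parameter, so that two circles determine the third.

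We prove two power savings in which this structure is absent. Below, the \emph{height} of an algebraic number is its absolute logarithmic Weil height.

\begin{thm}\label{main}
For every $C$ there is a $\delta>0$ with the following property. Let $K\subset\R$ be a number field of any degree $d$, and let $S\subset K^2$ be a set of $n$ points whose coordinates have height at most $C(1+\frac{\log n}{d})$. Then, for every $R>0$, the number of circles of radius $R$ that contain at least three points of $S$ is $O_C(n^{2-\delta})$.
\end{thm}

The theorem covers arbitrary subsets of an integer grid of side $n^C$, and sums of boundedly many roots of unity, with which Elekes's construction can be realized. It also covers arbitrary subsets of the number field lattice boxes of bounded height that were used to disprove the unit distance conjecture (see \cite{Al}).

\begin{thm}\label{arcs}
There is an absolute constant $\delta>0$ with the following property. Let $0<\alpha\le1$, and let each of $\C_1,\C_2,\C_3$ consist of at most $n$ arcs of distinct unit circles (whole circles are allowed). Suppose that $\C_1$ and $\C_2$ each contain at most $n^{2-\alpha}$ intersecting pairs. Then the number of points that lie on three arcs, one from each family and on three distinct circles, is $O_\alpha(n^{2-\delta\alpha})$.
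\end{thm}

No algebraic or arithmetic assumption is made here. The unit circles through a point split, up to endpoints, into two families of disjoint semicircles. Hence the theorem of \cite{ESSz} remains true when the third family is completely arbitrary.

Both theorems fail for lines, as the integer grid shows. We do not compute $\delta$, and we have not been able to remove the height assumption from Theorem~\ref{main}.

Our approach is to find a dense configuration that can be moved, in the sense that the circles of two families can be replaced in many ways while those of the third stay in place. An algebraic argument shows that this is impossible. When there are few crossings, one replaces each circle by a nearby one, in the spirit of the proximity method of \cite{SZ}.

The main difficulty is to find the replacements when the circles cross freely and the field has large degree. Each embedding of the field into $\CC$ then gives a weak correlation among the three circles through a triple point. We amplify these correlations by taking tensor powers inside a small cell of a cutting. A spectral argument gives either nearby replacements, or many octahedra in the sense of Gowers and Long~\cite{GL}. Either outcome lets us move the configuration.

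Several ingredients come from earlier work. Heights, quotients of rotations around a rectangle, and differentiation in an ultraproduct are used in OpenAI's power saving for unit distances~\cite{OAI}. Solymosi~\cite{So} simplified that proof and applied it to unit circles with $k$ points; his bound is quadratic for each fixed $k$. We use these quotients for fields of small degree. Generic points of dense configurations are used as in Bays and Breuillard~\cite{BB}. Our study of branch divisors is an algebraic form of the envelope argument of \cite{ESSz}; see also Agafonov~\cite{Ag} on singularities of webs of circles.

\section{Unit circles spanned by three sets of points}

We represent a point $(X,Y)$ by $(x,y)=(X+iY,X-iY)$, and write $C_p$ for the unit circle centered at $p$. Three distinct points $a,b,c$ form a \emph{unit triple} if they lie on a unit circle. Its center, the \emph{center} of the triple, lies on $C_a$, $C_b$, and $C_c$.

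A \emph{system of order $n$} is a set $T\subset S_1\times S_2\times S_3$ of unit triples, where $|S_i|\le n$, such that any two triples have distinct centers and agree in at most one position. Only two unit circles pass through two given points. So, in either theorem, if we choose one triple for each object counted, then a quarter of these triples form a system.

We often consider a sequence of systems with $n\to\infty$, suppress its index, and take all limits along a fixed nonprincipal ultrafilter. We call $T$ \emph{dense} if $|T|\ge n^{2-o(1)}$. Otherwise $|T|\le n^{2-\beta}$ for some constant $\beta>0$.

A system $T$ is \emph{$t$-movable} if there are a system $T'$, of any order, and maps $\varphi_j$ on $S_1$ and $\psi_j$ on $S_2$, such that, for every $(a,b,c)\in T$, the triples
$$
(\varphi_j(a),\psi_j(b),c),\qquad j=1,\ldots,t,
$$
are distinct members of $T'$. The following proposition is the key to both theorems.

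\begin{prop}\label{move}
There are constants $t$ and $0<\varepsilon<1$ such that every $t$-movable system of sufficiently large order $n$ has fewer than $n^{2-\varepsilon}$ triples.
\end{prop}

We fix these constants from now on. We first deduce the theorems from this proposition and four others, and then prove the propositions in the subsections below.

\paragraph{Large and small cells.}
For any $N$ circles and $1\le r\le N$, the plane can be decomposed into $O(r^2)$ open cells and their boundaries, so that each cell has at most four sides (vertical segments or circular arcs) and meets at most $N/r$ circles~\cite{CF,CEGSW}. Only $O(Nr)$ triple points of $N$ unit circles lie on the boundaries. Indeed, at such a point, other than a corner, one of the three circles is transversal to the side and so enters the cell.

Given a system of order $n$ and a constant $0<\beta\le1$, put
$$
M=n^{\beta/2},\qquad m=M^{\varepsilon/(20t)}.
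$$
Cut the plane into $O(n^2/M^2)$ \emph{large cells}, each met by at most $M$ of the circles $C_p$. Cut each large cell again, using the circles that meet it. We get $O(n^2/m^2)$ connected open \emph{small cells} of constant complexity, each met by at most $m$ circles. All but $O(n^2/m)$ triples have their center in a small cell. The triples centered in one large cell form a system of order $M$, and those centered in one small cell form a system of order $m$.

Let $G_1,G_2$ be graphs on $S_1,S_2$. Two distinct triples $(a,b,c)$ and $(a',b',c)$ are \emph{companions} if they are centered in the same small cell, $aa'\in G_1$, and $bb'\in G_2$.

\begin{prop}\label{comp}
If $G_1$ and $G_2$ each have at most $n^{2-\beta}$ edges, and $n$ is sufficiently large in terms of $\beta$, then fewer than $n^2/m^3$ triples have $t$ or more companions.
\end{prop}

We will twice use the following consequence of Euler's formula.
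\begin{itemize}
\item[(P)] Given $k$ disjoint arcs, consider disjoint paths, each of which joins a different pair of the arcs and otherwise misses all of them. There are at most $3k$ such paths.
\end{itemize}

\paragraph{Proof of Theorem~\ref{arcs}.}
Let $T$ be the system obtained from the arcs, and take $\beta=\alpha/2$. For $i=1,2$, join two points in $G_i$ if their arcs meet a common small cell.

We bound $|G_i|$ by random sampling, as in \cite{CS}. Cut the arcs of $\C_i$ at their intersection points into $O(n^{2-\alpha})$ disjoint open pieces. Each small cell meets $O(m^2)$ pieces. Keep each piece independently with probability $m^{-2}$. If two pieces meet a small cell, then with probability $\Omega(m^{-4})$ they are exactly the kept pieces that meet it, and we can join them by a path in that cell. By (P), the number of such pairs of pieces is $O(m^4\cdot m^{-2}n^{2-\alpha})$. Hence $|G_i|\le n^{2-\beta}$ for large $n$.

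Any two triples with the same $c$ and the same small cell are now companions. So only $O(n^2/m)$ triples have fewer than $t$ companions, and Proposition~\ref{comp} gives $|T|=O(n^2/m)$. This proves the theorem with $\delta=\varepsilon/(80t)$. $\Box$

\medskip
For Theorem~\ref{main}, companions will come from correlations. Put $\kappa=\varepsilon/(25t)$.

\begin{prop}\label{spec}
Let $T$ be a system of sufficiently large order $m$ with $|T|\ge m^{2-\kappa}$. Let $U_a,V_b,W_c$ be random variables with values in $[-1,1]$, such that $\E[U_aV_bW_c]\ge m^{-\kappa}$ for all $(a,b,c)\in T$. Then, for some $(a,b,c)\in T$, there are $t$ other triples $(a',b',c)\in T$ with
$$
|\E[U_aU_{a'}]|>m^{-3}\qquad\text{and}\qquad|\E[V_bV_{b'}]|>m^{-3}.
$$
\end{prop}

In the next two propositions, the coordinates $x,y$ of all the points lie in a number field $K\subset\CC$ of degree $d$ and have height at most $H$, where $H\ge1$. The field may vary along the sequence.

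\begin{prop}\label{low}
If $d=o(\log n)$ and $dH=O(\log n)$, then $T$ is not dense.
\end{prop}

\begin{prop}\label{high}
Suppose that $T$ is dense and $H$ is a constant. There is a $\gamma=\gamma(H)>0$ such that, for every $\eta>0$, there are a dense subsystem, a constant $\beta>0$, and random variables $u_a,v_b,w_c$ with values in $[-1,1]$, indexed by the points of the subsystem, with the following properties.

{\rm(a)} $\E[u_av_bw_c]\ge\gamma$ for every triple of the subsystem.

{\rm(b)} At most $n^{2-\beta}$ pairs have $|\E[u_au_{a'}]|>\eta$, and at most $n^{2-\beta}$ pairs have $|\E[v_bv_{b'}]|>\eta$.
\end{prop}

\paragraph{Proof of Theorem~\ref{main}.}
If there is a circle to be counted, then $R^2$ is a fixed rational function of the coordinates of three points. We may therefore scale by $1/R$ and adjoin $R$ and $i$ to $K$, changing $C$ and $d$ by bounded factors. If the theorem fails for some $C$, we obtain a dense system with $H=O(1+\frac{\log n}{d})$. Proposition~\ref{low} rules out $d=o(\log n)$, so $H$ is bounded.

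Apply Proposition~\ref{high} with $\eta$ so small that $4\log(1/\gamma)<\kappa\log(1/\eta)$. Let $G_1,G_2$ consist of the pairs in (b), and construct the cells for the resulting $\beta$. Put $s=\lceil3\log m/\log(1/\eta)\rceil$. Take $s$ independent copies of the probability space, and let $U_a,V_b,W_c$ be the products of the $s$ copies of $u_a,v_b,w_c$. For large $n$, every triple satisfies $\E[U_aV_bW_c]\ge\gamma^s\ge m^{-\kappa}$. Since $\eta^s\le m^{-3}$, the inequality $|\E[U_aU_{a'}]|>m^{-3}$ implies $aa'\in G_1$, and similarly for $G_2$.

The small cells with fewer than $m^{2-\kappa}$ triples contain $O(n^2m^{-\kappa})$ triples in all. Since the system is dense, there are at least $n^{2-o(1)}/m^2$ other small cells. By Proposition~\ref{spec}, each of them contains a triple with $t$ companions. This contradicts Proposition~\ref{comp}. $\Box$

\subsection{Generic triples and their divisors}\label{gen}

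Let $\Omega$ be the ultrapower of $\CC$. A variety over $\Omega$ is represented by a sequence of complex varieties of bounded degree.

\begin{lem}\label{generic}
Let $T$ be dense, and let countably many real functions be given on $S_1$ and on $S_2$, including the Cartesian coordinates. There are a triple $(a,b,c)$ in the ultraproduct of $T$ and an algebraically closed field $F\subset\Omega$, closed under conjugation, with the following properties. Let $A$ and $B$ be the algebraic closures of the fields generated over $F$ by the values at $a$ and at $b$, respectively.

{\rm(a)} The fields $A$, $B$, and $F(c)$ are pairwise linearly disjoint over $F$.

{\rm(b)} Any finitely many polynomial equations over $F$, each satisfied by the values at $a$, or by the values at $b$, or by $c$, hold throughout a dense subsystem.
\end{lem}

\noindent{\bf Proof.}
Put $T_0=T$. Choose a dense $T_j\subset T_{j-1}$ and irreducible varieties $X_j,Y_j,Z_j$ over $\Omega$ that contain, for all triples of $T_j$, the first $j$ values at the first point, the first $j$ values at the second point, and the third point. Make the sum of their dimensions as small as possible. Then no proper subvariety of one of them carries a dense part of $T_j$.

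We claim that the same holds for $X_j\times Y_j$. Suppose that a polynomial $Q$ vanishes on a dense part $T^*$ of $T_j$, but not on $X_j\times Y_j$. The points $p\in X_j$ for which $Q(p,\cdot)$ vanishes on $Y_j$ form a proper subvariety, so we may assume that none occurs in $T^*$. Call a point of $S_2$ popular if it lies in at least $|T^*|/(2n)$ triples of $T^*$. Some point of $S_1$, with values $p$, shares a triple of $T^*$ with each of $|T^*|/(2n)$ popular points. The triples through these popular points form a dense set on the proper subvariety $Q(p,\cdot)=0$ of $Y_j$, a contradiction. The same argument applies to $X_j\times Z_j$ and $Y_j\times Z_j$.

Choose a countable $F$, algebraically closed and closed under conjugation, over which all these varieties are defined. By countable saturation, some triple lies in every $T_j$ and avoids all proper subvarieties over $F$ of these products. It is generic in each product, which gives (a) and (b). $\Box$

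\medskip
By (b), none of the three points is defined over $F$. Since $y=\bar x$, none of their coordinates $x,y$ lies in $F$.

\paragraph{The algebraic setting.}
More generally, let $F\subset A,B$ be algebraically closed fields of characteristic zero, with $A,B$ linearly disjoint over $F$. Let $a=(x_1,y_1)\in A^2$ and $b=(x_2,y_2)\in B^2$ have no coordinate in $F$. Their loci $\Gamma_1,\Gamma_2$ over $F$ are curves or the whole plane. We assume that the loci are \emph{real}, meaning that they are invariant under conjugating $F$ and exchanging $x$ with $y$.

Let $o=(x_0,y_0)$ be the center of a unit circle through $a$ and $b$. Put $z_i=x_i-x_0$, so that $y_i-y_0=1/z_i$. With $\xi=x_1-x_2$, $\zeta=y_1-y_2$, and $D=\xi\zeta$, we have
\begin{equation}\label{chord}
z_1z_2=-\frac\xi\zeta,\qquad (z_1+z_2)^2=\frac\xi\zeta(D-4),\qquad \frac{z_1}{z_2}+\frac{z_2}{z_1}=2-D.
\end{equation}

A \emph{divisor} is a discrete valuation of the compositum $AB$ whose ring is a localization of $A\otimes_FB$. We write $\equiv$ for equality of residues. If $p\in A\setminus F$ and $q\in B\setminus F$, then $(A\otimes_FB)/(p-q)$ is a tensor product of $A$ and $B$ over a rational function field, and is therefore reduced. Consequently, every $F$-isomorphism of $\overline{F(p)}$ with $\overline{F(q)}$ that sends $p$ to $q$ defines a divisor with uniformizer $p-q$. In its residue field, $A$ and $B$ intersect exactly in these identified subfields.

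A \emph{branch divisor} is one at which $\xi(D-4)/\zeta$ has odd order. By (\ref{chord}), it ramifies in $AB(o)$.

\begin{lem}\label{branch}
{\rm(a)} Unless $\Gamma_1=\Gamma_2$ is a line or a circle, there is a branch divisor with $x_1\equiv x_2$ and $y_1\not\equiv y_2$, and another with $y_1\equiv y_2$ and $x_1\not\equiv x_2$.

{\rm(b)} If $\Gamma_1=\Gamma_2$ is a line or a non-unit circle, there is a branch divisor with $x_2\equiv\lambda x_1+\mu$, where $\lambda,\mu\in F$ and $\lambda\ne0$.
\end{lem}

\noindent{\bf Proof.}
A divisor with $x_1\equiv x_2$ and $y_1\not\equiv y_2$ is a branch divisor. One exists unless $y_1=f(x_1)$ and $y_2=f(x_2)$ for a single rational function $f$. In that case reality shows that $f$ has a rational inverse, so the common locus is a line or a circle. The same holds with $x,y$ exchanged, and (a) follows.

On a line, $D$ is a constant multiple of $(x_1-x_2)^2$. On the circle $(x-x_*)(y-y_*)=r$, we have $D=r(2-\tau-1/\tau)$ with $\tau=(x_1-x_*)/(x_2-x_*)$. In both cases $D-4$ has a simple zero of the required form, provided that $r\ne1$. $\Box$

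\paragraph{Motions.}
Let $c=(x_3,y_3)$ be a third point of the circle, algebraic over $AB$, and put $z_3=x_3-x_0$. Three points determine their circle, so $o$ is defined over $AB(c)$. A \emph{motion} is a derivation $\partial$ of $\overline{AB}$ such that
$$
\partial A\subset A,\qquad\partial B\subset B,\qquad\partial c=0,\qquad\partial a\ne0.
$$
It preserves $F$ but need not vanish on it. It also preserves the ring of every divisor.

\begin{lem}\label{local}
Let $\partial$ be a motion.

{\rm(a)} At every branch divisor, $\partial$ preserves the maximal ideal.

{\rm(b)} At a divisor with $x_1\equiv x_2\equiv x$ and $y_1\not\equiv y_2$, we have $\partial x_1\equiv\partial x_2\equiv g$ for some $g\in\overline{F(x)}$. If $g\ne0$, then, for any extension of the valuation, $1/z_3$ is integral and
\begin{align}
\partial(y_1+y_2+2/z_3)&\equiv0,\label{one}\\
\partial y_1-g'y_1&\equiv\partial y_2-g'y_2,\label{two}
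\end{align}
where $g'=dg/dx$ is the derivative over $F$. The same holds with $x$ and $y$ exchanged.
\end{lem}

\noindent{\bf Proof.}
(a) Otherwise the derivative of a uniformizer is a unit. Then every element of nonzero order has nonzero derivative, so every nonzero constant of $\partial$ in $AB$ is a unit. The extension $AB(c)$ is generated by a constant $x_3+jy_3$, for some integer $j$. The coefficients of its minimal polynomial are constants, and so is its discriminant. Hence the divisor is unramified in $AB(c)$, a contradiction.

(b) The first assertion follows from (a). Since the residue characteristic is zero, $\partial$ also preserves the ring and the maximal ideal of any algebraic extension of the valuation. By (\ref{chord}), $z_1$ and $z_2$ have order $1/2$, so $x_0\equiv x$. If $z_3\equiv0$, then $x_3\equiv x$, and so $g\equiv\partial x_3=0$. Thus $1/z_3$ is integral.

Put $s=1/z_1+1/z_2$. Then
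$$
s^2=-\frac{4\zeta}{\xi}\Big(1-\frac D4\Big),\qquad 2y_3=y_1+y_2+\frac2{z_3}-s.
$$
The first equation shows that $s$ has order $-1/2$, and the second shows that $\partial s$ is integral. So $\partial s/s$ has order at least $1/2$. It lies in $AB$, because $s^2$ does, and therefore its order is at least $1$. Hence $\partial s\equiv0$, which is (\ref{one}). Taking logarithmic derivatives in the first equation now gives $\partial\zeta/\zeta\equiv\partial\xi/\xi$. The last quotient is $(g(x_1)-g(x_2))/(x_1-x_2)\equiv g'$, and (\ref{two}) follows. $\Box$

\begin{lem}\label{curves}
If there is a motion, and $F(c)$ is linearly disjoint over $F$ from each of $A$ and $B$, then each of $a,b,c$ lies on a curve defined over $F$.
\end{lem}

\noindent{\bf Proof.}
{\em The points $a$ and $b$.} Suppose that one of $\Gamma_1,\Gamma_2$ is the plane. Both divisors of Lemma~\ref{branch}(a) exist, so $\partial b\ne0$ by Lemma~\ref{local}. By symmetry, we may assume that $\Gamma_1$ is the plane and that $g\ne0$. The second divisor gives $\partial y_1=h(y_1)$ with $h$ algebraic over $F$. By (\ref{two}), $h(y_1)-g'(x_1)y_1$ is algebraic over $F(x_1)$. Differentiating in $y_1$, we get $h'(y_1)=g'(x_1)$, so both equal some $\lambda\in F$. Hence, for some $\mu,\nu\in F$,
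$$
\partial x_i=\lambda x_i+\mu,\qquad\partial y_i=\lambda y_i+\nu\qquad(i=1,2).
$$
Thus $\partial D=2\lambda D$. The function $D-4$ is linear in $y_1$, and its zero $y_1=y_2+4/\xi$ gives a branch divisor. Lemma~\ref{local}(a) forces $\lambda=0$.

Now $\partial\xi=\partial\zeta=0$, so $\partial o=(\mu,\nu)$, with $\mu\ne0$. Differentiating the equation of the circle at $c$ gives, for any motion,
\begin{equation}\label{speed}
\partial z_3=-\partial x_0,\qquad\partial x_0=-z_3^2\,\partial y_0.
\end{equation}
So $z_3\in F$, and $o$ is defined over $F(c)$. But $a$ lies on $C_o$ and is generic in the plane over $F(c)$, a contradiction.

{\em The point $c$.} By linear disjointness, it suffices to put $c$ on a curve over $A$ or over $B$. If $\partial o=0$, then $z_1^2=-\partial x_1/\partial y_1\in A$, so $C_o$ is such a curve. Assume then that $\partial o\ne0$. If $\partial a$ and $\partial b$ are algebraic over $F(a)$ and $F(b)$, respectively, then (\ref{speed}) shows that $c$ is algebraic over $F(a,b)$, and so lies on a curve over $A$. By Lemmas~\ref{branch} and~\ref{local}(a), this is the situation unless $\Gamma_1=\Gamma_2$ is a unit circle.

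In the remaining case, let $(x_*,y_*)$ be the center of $\Gamma_1$, and put $u=x_1-x_*$ and $v=x_2-x_*$. If $o=(x_*,y_*)$ we are done, so let $o=(x_*+u+v,\;y_*+1/u+1/v)$. By (\ref{speed}),
$$
z_3^2=-\frac{p+q}{\tilde p+\tilde q},\qquad\text{where}\quad p=\partial x_*+\partial u,\quad\tilde p=\partial y_*-\frac{\partial u}{u^2},\quad q=\partial v,\quad\tilde q=-\frac{\partial v}{v^2}.
$$
If $\partial u=0$, then $z_3\in B$, so $c-(u,1/u)\in B^2$ and $c$ lies on a circle over $B$. The case $\partial v=0$ is symmetric. Otherwise, it remains to rule out that $\partial u$, say, is transcendental over $F(u)$. In that event $p,\tilde p$ are algebraically independent over $F$, and one of $q,\tilde q$ is outside $F$, because $q/\tilde q=-v^2$. At the corresponding divisor $p\equiv-q$ or $\tilde p\equiv-\tilde q$, the function $z_3^2$ has order $\pm1$. This is impossible, since $z_3=-\partial(z_3^2)/(2\partial x_0)$ lies in $AB$. $\Box$

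\medskip
For points on curves, the Elekes--Szab\'o theorem applies. The case analysis needed for the next lemma is given in Appendix~\ref{app}.

\begin{lem}\label{nocurves}
A system whose sets $S_1,S_2,S_3$ lie on algebraic curves of bounded degree is not dense.
\end{lem}

\subsection{Proof of Proposition~\ref{move}}

If the proposition fails, there is a dense sequence of systems $T$ that are $t$-movable with $t\to\infty$.

For a fixed $j$, the image of a dense subsystem $T^*$ under $(a,b,c)\mapsto(\varphi_j(a),\psi_j(b),c)$ is a dense system of order $n$. Indeed, as in Lemma~\ref{generic}, some $b$ shares a triple with $|T^*|/(2n)$ points $a$, each lying in at least $|T^*|/(2n)$ triples. These points have distinct images, because $\varphi_j(a)$ and $\psi_j(b)$ determine $c$, and $b$ and $c$ determine $a$. The triples through a given $a$ also have distinct images.

Apply Lemma~\ref{generic} to the coordinates of all the maps $\varphi_j,\psi_j$, and call the resulting fields $F_0,A_0,B_0$. We obtain infinitely many unit triples $(a_j,b_j,c)$ with $a_j\in A_0^2$ and $b_j\in B_0^2$. The points $a_j$ are distinct, and so are the centers. By the preceding paragraph and Lemma~\ref{generic}(b), no coordinate of $a_j$ or $b_j$ lies in $F_0$. The point $c$ is algebraic over $A_0B_0$, since it lies on the first two circles.

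Take a further ultrapower, indexed by $j$, and let $F,A,B$ be the ultrapowers of $F_0,A_0,B_0$. Linear disjointness is preserved, as it is expressed by first-order sentences. Moreover, $F$ is linearly disjoint from each of $A_0$ and $B_0$ over $F_0$. Let $a\in A^2$ and $b\in B^2$ now denote the classes of $(a_j)$ and $(b_j)$. Then $a,b,c$ are in the setting of Section~\ref{gen}, and $a\notin A_0^2$.

Extend a transcendence basis of $F/F_0$ to one of $A/A_0$. One of the corresponding partial derivatives $\partial$ has $\partial a\ne0$. It preserves $F$ and vanishes on $A_0$. Extend $\partial|_F$ to a derivation of $B$ that vanishes on $B_0$. Together these define a derivation of $\overline{AB}$, which kills $c$ because it vanishes on $A_0B_0$. So it is a motion.

By Lemma~\ref{curves}, the points $a,b,c$ lie on curves over $F$. Hence, for some $j$, the points $a_j,b_j,c$ lie on curves over $F_0$. By Lemma~\ref{generic}(b), the $j$-th image of a dense subsystem lies on three curves of bounded degree. This contradicts Lemma~\ref{nocurves}. $\Box$

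\subsection{Proof of Proposition~\ref{comp}}

For $a\in S_1$ and a large cell $\Delta$, let $L(a,\Delta)$ be the set of neighbors $a'$ of $a$ in $G_1$ for which $C_a$ and $C_{a'}$ meet a common small cell in $\Delta$. Let $k_a$ be the degree of $a$, and let $N_a$ be the number of large cells met by $C_a$. We claim that
\begin{equation}\label{zone}
\sum_\Delta|L(a,\Delta)|=O\big(m(N_a+k_a^{1+\beta/2})\big).
\end{equation}

Keep each circle $C_{a'}$ with $aa'\in G_1$ independently with probability $1/m$. In the arrangement of the kept circles, the faces that meet $C_a$ have $O(k_a^{1+\beta/2})$ edges in total, by the near-linear zone theorem of \cite{EGP}. Cut these edges at their intersections with $C_a$. Cut the parts of $C_a$ inside the large cells at their intersections with the kept circles. This gives $O(N_a+k_a^{1+\beta/2})$ disjoint arcs.

For each pair $(\Delta,a')$ counted in (\ref{zone}), fix a small cell that witnesses it. With probability $\Omega(1/m)$, the circle $C_{a'}$ is the only kept circle that meets this cell. In that event, join $C_a$ to $C_{a'}$ by a path in the cell that otherwise misses both circles and avoids their intersection points. The path joins two of our arcs. Different pairs give paths in different small cells, joining different pairs of arcs. Now (P) implies (\ref{zone}).

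Since $\sum_aN_a=O(n^2/M)$ and $\sum_ak_a^{1+\beta/2}\le2n^{2-\beta/2}=2n^2/M$, the lists $L(a,\Delta)$ have total size $O(mn^2/M)$. The same holds for the lists $L(b,\Delta)$ defined by $G_2$. A given point and large cell occur together in at most $M$ triples. So only $O(n^2/m^4)$ triples have a list of size greater than $m^5$.

Suppose that $n^2/m^3$ triples have $t$ companions. Then some large cell $\Delta$ contains $\Omega(M^2/m^3)$ such triples whose two lists have size at most $m^5$. For $j=1,\ldots,t$, choose all the values $\varphi_j(a)\in L(a,\Delta)$ and $\psi_j(b)\in L(b,\Delta)$ uniformly and independently. For each of these triples, with probability at least $m^{-10t}$, the triples $(\varphi_j(a),\psi_j(b),c)$ are $t$ distinct companions of it. Some choice therefore gives a $t$-movable system of order $M$ with
$$
\Omega(M^2m^{-13t})=\Omega(M^{2-13\varepsilon/20})
$$
triples, contradicting Proposition~\ref{move}. $\Box$

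\subsection{Proof of Proposition~\ref{spec}}

Suppose that there is no such triple. Regard $U=(U_a)$ and $V=(V_b)$ as random vectors, each of squared norm at most $m$, and put $K_U=\E[UU^{\sf T}]$ and $K_V=\E[VV^{\sf T}]$. Let $L_c$ be the $0/1$ matrix of the pairs $(a,b)$ with $(a,b,c)\in T$. Our supposition gives
\begin{equation}\label{trace}
\sum_c{\rm tr}(K_UL_cK_VL_c^{\sf T})=\sum_{(a,b,c),(a',b',c)\in T}\E[U_aU_{a'}]\,\E[V_bV_{b'}]\le tm^2+1.
\end{equation}
On the other hand, $\sum_c\E|\langle U,L_cV\rangle|\ge m^{2-2\kappa}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{large}
\sum_c\E\langle U,L_cV\rangle^2\ge m^{3-4\kappa}.
\end{equation}

\paragraph{Removing the large eigenvalues.}
Put $\lambda=m^{6\kappa}$. Let $P$ and $Q$ be the spectral projections of $K_U$ and $K_V$ for the eigenvalues greater than $\lambda$, and put $U'=U-PU$ and $V'=V-QV$. Since $P\le K_U/\lambda$,
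$$
\E\langle PU,L_cV\rangle^2\le m\,\E\|PL_cV\|^2\le\frac m\lambda\,{\rm tr}(K_UL_cK_VL_c^{\sf T}).
$$
The same bound holds for $\E\langle U',L_cQV\rangle^2$, because $\E[U'U'^{\sf T}]\le K_U$. By (\ref{trace}), these terms sum over $c$ to $O(m^{3-6\kappa})$. So (\ref{large}) yields
$$
\sum_c\E\langle U',L_cV'\rangle^2\ge\tfrac12m^{3-4\kappa}.
$$
The left side is the Hilbert--Schmidt inner product of the matrices
$$
\Lambda=\sum_cL_c\otimes L_c\qquad\text{and}\qquad N=\E[(U'\otimes U')(V'\otimes V')^{\sf T}].
$$
Write $\|\cdot\|_p$ for the $\ell^p$ norm of the singular values. Clearly $\|N\|_1\le m^2$. For every matrix $X$,
$$
\E\langle X,U'\otimes U'\rangle^2\le m\,\E\|XU'\|^2\le m\lambda\|X\|_2^2,
$$
and similarly for $V'$. Hence $\|N\|_\infty\le m\lambda$, and $\|N\|_{4/3}\le(m^2)^{3/4}(m\lambda)^{1/4}$. H\"older's inequality now gives
\begin{equation}\label{oct}
\|\Lambda\|_4^4\ge\tfrac1{16}m^{5-22\kappa}\ge m^{5-23\kappa}.
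\end{equation}

\paragraph{Moving the system.}
Write $a*b=c$ when $(a,b,c)\in T$. The left side of (\ref{oct}) counts the solutions of
$$
a_0*b_0=a_0'*b_0',\qquad a*b_0=a'*b_0',\qquad a_0*b=a_0'*b',\qquad a*b=a'*b'.
$$
Fix $a_0,b_0$ with at least $m^{3-23\kappa}$ solutions. A choice of $a_0'$ determines $b_0'$ by the first equation. The next two equations then determine $a'$ as a function of $a$, and $b'$ as a function of $b$. For a fixed $b$, different choices of $a_0'$ give different points $b'$.

The solutions thus form a bipartite graph between at most $m$ points $a_0'$ and at most $m^2$ pairs $(a,b)$. By convexity, some $t$ distinct points $a_0'$ have at least $\frac12m^{2-23\kappa t}$ common neighbors. By the fourth equation, the corresponding triples form a $t$-movable system of order $m$. Since $23\kappa t<\varepsilon$, this contradicts Proposition~\ref{move}. $\Box$

\subsection{Proof of Proposition~\ref{low}}

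Suppose that $T$ is dense. For a triple $(a,b,c)$, put $\rho(a,b)=z_1/z_2$. The center is defined over $K$, so $\rho\in K$. By (\ref{chord}), $\rho$ has height $O(H)$, and hence
\begin{equation}\label{size}
\sum_{\mathfrak p}|{\rm ord}_{\mathfrak p}\,\rho|+\sum_{\sigma:K\to\CC}\big|\log|\sigma\rho|\big|=O(\log n).
\end{equation}
Let $P(a)$ be the set of primes at which a coordinate of $a$ is not integral. The logarithms of their norms sum to $O(\log n)$, and at most $dr$ primes have norm at most $r$. Taking $r=\sqrt{(\log n)/d}$, we get $|P(a)|=o(\log n)$.

By (\ref{chord}), $\rho$ is a unit outside $P(a)\cup P(b)$. So its fractional ideal is a product $\mathfrak a\mathfrak b$ of coprime factors, supported on $P(a)$ and on $P(b)$. There are only $n^{o(1)}$ integer vectors of length $o(\log n)$ and $\ell^1$ norm $O(\log n)$. By (\ref{size}) and the pigeonhole principle, we can pass to a dense subsystem on which $\mathfrak a$ depends only on $a$, $\mathfrak b$ depends only on $b$, and all the integers $\lfloor\log|\sigma\rho|\rfloor$ are fixed.

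The pairs $(a,b)$ of this subsystem contain $n^{4-o(1)}$ rectangles. For each of them, the quotient
$$
\frac{\rho(a,b)\,\rho(a',b')}{\rho(a,b')\,\rho(a',b)}
$$
is an integer of $K$ whose conjugates have modulus at most $e^2$. Two distinct integers differ by at least $1$ in some embedding, so there are only $e^{O(d)}=n^{o(1)}$ possible quotients. Fixing $a'$, $b'$, and the quotient, we get a dense subsystem on which $\rho(a,b)$ is a function of $a$ times a function of $b$.

Apply Lemma~\ref{generic} to the real and imaginary parts of these two functions. For the generic triple, $z_1/z_2$ and $z_1-z_2$ lie in $AB$. So $o$ is defined over $AB$, and there is no branch divisor. By Lemma~\ref{branch}, $\Gamma_1=\Gamma_2$ is a unit circle. Hence, on a dense subsystem, all the points $a$ and $b$ lie on one unit circle.

Repeat the argument in this subsystem for the pairs $(a,c)$. We get the same circle, since $a$ takes more than two values. All the remaining triples then have the same center, which is impossible. $\Box$

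\subsection{Proof of Proposition~\ref{high}}

The probability space is the set of embeddings $\sigma:K\to\CC$, with the uniform measure. As in \cite{RSS}, let
$$
\Phi(a,b,c)=X^2+Y^2+Z^2-2XY-2XZ-2YZ+XYZ,
$$
where $X,Y,Z$ are the three squared distances. This is an integer polynomial in the coordinates $x,y$. If two distinct real points $a,b$ lie on a unit circle, then a real point $c$ has $\Phi(a,b,c)=0$ exactly when it lies on a unit circle through them.

A nonzero element $q$ of height $h$ satisfies $\E\big|\log|\sigma q|\big|\le2h$. So there is a $\lambda=\lambda(H)$ such that, whenever $\Phi(a,b,c)\ne0$, at least half of the embeddings give $|\sigma\Phi|\ge1/\lambda$ and give all six coordinates modulus at most $\lambda$. On $\CC^6$, let $\Psi$ be a small constant multiple of $|\Phi|^2$ where all coordinates have modulus at most $\lambda$, and zero elsewhere. Expanding in real and imaginary parts, we can write
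$$
\Psi(\sigma a,\sigma b,\sigma c)=\sum_{l=1}^Jf^l_a(\sigma)\,g^l_b(\sigma)\,h^l_c(\sigma),
$$
where $J$ is a constant and all the factors lie in $[-\frac12,\frac12]$. For a suitable $\gamma=\gamma(H)\in(0,1)$,
\begin{equation}\label{gap}
\E\Psi=0\ \text{ if }\Phi(a,b,c)=0,\qquad\E\Psi\ge2J\gamma\ \text{ otherwise}.
\end{equation}
We may assume that $\eta\le\gamma/3$.

\paragraph{Centering.}
Attach to each triple the vector $(f^l_a,g^l_b,h^l_c)_{l\le J}$ in the sum of $3J$ copies of $L^2$. Let $r_0$ be the infimum of the constants $r$ for which the vectors of some dense subsystem lie in a ball of radius $r$. Pass to such a subsystem with $r^2<r_0^2+\eta^2$. By projecting, we may take the center $\omega=(\bar f^l,\bar g^l,\bar h^l)_l$ of the ball in the convex hull of the vectors. Then the functions
$$
u^l_a=f^l_a-\bar f^l,\qquad v^l_b=g^l_b-\bar g^l,\qquad w^l_c=h^l_c-\bar h^l
$$
take values in $[-1,1]$.

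If $\|e\|\le1$, every point $p$ of the ball with $\langle p-\omega,e\rangle>\eta$ satisfies $\|p-\omega-\eta e\|^2\le r^2-\eta^2<r_0^2$. So the corresponding triples are not dense, even for the worst choice of $e$. Discard the points that lie in fewer than $|T|/(10n)$ triples, together with their triples. What remains is dense, and there is a constant $\beta>0$ with the following property.
\begin{itemize}
\item[$(*)$] For each $l$ and each function $e$ with $|e|\le1$, at most $n^{1-\beta}$ points $a\in S_1$ have $|\E[u^l_ae]|>\eta$. The same holds in $S_2$ and in $S_3$.
\end{itemize}
This gives (b) for every $l$.

\paragraph{Finding a correlation.}
Call a unit circle \emph{heavy} if it contains a third of some $S_i$. There are $O(1)$ heavy circles. If each pair of a triple lies on a heavy circle, then either the circle of the triple is heavy, or one of its points lies on two heavy circles. This happens for $O(n)$ triples. By symmetry, we may assume that in a dense set of triples the pair $a,b$ lies on no heavy circle.

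By $(*)$, all but $O(n^{2-\beta})$ of these triples satisfy
$$
|\E[u^l_a\bar g^lw^l_c]|\le\eta\qquad\text{and}\qquad|\E[\bar f^lg^l_bw^l_c]|\le\eta
$$
for all $l$. Take such a triple. At least a third of the points $c'\in S_3$ have $\Phi(a,b,c')\ne0$. Since $|S_3|=n^{1-o(1)}$, property $(*)$ lets us choose one with $|\E[f^l_ag^l_bw^l_{c'}]|\le\eta$ for all $l$. Using (\ref{gap}) and the identity $f_a^lg_b^l=u_a^lv_b^l+u_a^l\bar g^l+\bar f^lg_b^l$, we get
$$
2J\gamma\le\sum_l\E\big[f^l_ag^l_b(w^l_{c'}-w^l_c)\big]\le3J\eta-\sum_l\E[u^l_av^l_bw^l_c].
$$
So $\E[u^l_av^l_bw^l_c]\le-\gamma$ for some $l$. One value of $l$ serves a dense subsystem, and the variables $u^l_a,v^l_b,-w^l_c$ satisfy (a). $\Box$

\section{Conclusion}

The main open question is whether Theorem~\ref{main} holds for all finite sets in $\R^2$, with an absolute $\delta$. Propositions~\ref{move}--\ref{spec} make no arithmetic assumption, so it would suffice to find random variables as in Proposition~\ref{high} from any source. Our two arithmetic arguments both fail for very large heights. The embeddings need not give a correlation of constant size, and a denominator with about $\log n$ prime factors leaves too many choices for the ideal $\mathfrak a$.

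The constants $t$ and $\varepsilon$ come from compactness. Explicit values would immediately give an explicit exponent in Theorem~\ref{arcs}. We do not expect this method to approach the lower bound $n^{3/2}$.

\appendix
\section{Points on three curves}\label{app}

We prove Lemma~\ref{nocurves} using the following form of the Elekes--Szab\'o theorem~\cite[Theorem 1.1]{RSdZ}. Let $Z\subset\CC^3$ be an irreducible surface of bounded degree whose equation involves all three variables. Then either $Z$ contains $O(n^{11/6})$ points of every $n\times n\times n$ grid, or, near a general point, $Z$ is given by $\phi_1(x_1)+\phi_2(x_2)+\phi_3(x_3)=0$, with invertible analytic functions $\phi_i$.

Suppose that a dense system lies on curves $\Gamma_1,\Gamma_2,\Gamma_3$. We may assume that the curves are irreducible. They are then real, since they contain many real points. Consider the variety of all $(a,b,c,o)\in\Gamma_1\times\Gamma_2\times\Gamma_3\times\CC^2$ with $a,b,c$ on $C_o$, and take a component that contains a dense set of our triples. On this component, $o$ is not constant and $x_1,x_2,x_3$ are generically distinct. The component dominates each $\Gamma_i\times\Gamma_j$ and is generically finite over it.

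For a fixed large $n$, the projection of this component to $(x_1,x_2,x_3)$ must therefore have the additive form above. The ratio $\phi_i'(x_i)/\phi_j'(x_j)$ is algebraic, so each $\phi_i'$ is algebraic. Setting
$$
\partial x_1=1/\phi_1'(x_1),\qquad\partial x_2=-1/\phi_2'(x_2)
$$
defines a motion of the generic triple, with $F=\CC$, $A=\overline{\CC(x_1)}$, $B=\overline{\CC(x_2)}$, and $\partial F=0$. There is such a motion for every ordering of the three points. Note that $\partial o\ne0$. Otherwise $o\in A^2$, as in Lemma~\ref{curves}, so $\Gamma_2=C_o$ and $o$ is constant.

Let $f_1\ne f_2$ be branches of $y$ as an algebraic function of $x$, on $\Gamma_1$ and on $\Gamma_2$. They define a divisor as in Lemma~\ref{local}(b), on whose residue field $\partial$ acts as $g\,d/dx$. The residue of $x_3$ is a constant $x_*\in\CC\cup\{\infty\}$. So (\ref{one}) and (\ref{two}) give
\begin{equation}\label{branches}
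f_1+f_2={\rm const}+\frac2{x-x_*},\qquad g=\lambda(f_1-f_2)\quad(\lambda\in\CC,\ \lambda\ne0),
\end{equation}
where the fraction is zero if $x_*=\infty$. The analogous formulas hold with $x$ and $y$ exchanged.

\paragraph{Case (i): two of the curves differ.}
Say $\Gamma_1\ne\Gamma_2$. Then (\ref{branches}) holds for every pair of branches. So any two branches of $\Gamma_1$ differ by a rational function, and taking traces shows that they are equal. The same holds for $\Gamma_2$. By reality, each curve is a line or a circle. The first formula in (\ref{branches}) leaves two possibilities.

The first is that both are lines, with opposite slopes. After a translation, $f_1=\mu x$ and $f_2=-\mu x$. Then $\partial x_i=2\lambda\mu x_i$ for $i=1,2$, and $D=\mu(x_1^2-x_2^2)$. So $\partial D=4\lambda\mu D$, which contradicts Lemma~\ref{local}(a) at the branch divisor $D\equiv4$.

The second is that both are circles, and $f_1,f_2$ have the same pole. By reality the circles are concentric, so after a translation $f_i=r_i/x$. Then $\partial x_1$ is a nonzero multiple of $1/x_1$, and hence $\partial y_1$ is a nonzero multiple of $y_1^3$. Exchanging $x$ and $y$ shows that $\partial y_1$ is a multiple of $1/y_1$, a contradiction.

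\paragraph{Case (ii): the three curves coincide.}
The common curve is not a line or a circle, since it meets the varying circle $C_o$ in three points. So $y$ has at least two branches. It cannot have three, since the sum of any two distinct branches is rational, and then each branch would be rational. By reality, the equation $Q=0$ of the curve has degree exactly $2$ in each variable.

Let $P(x)$ and $\tilde P(y)$ be the coefficients of $y^2$ and $x^2$ in $Q$. By (\ref{branches}), $\partial x_1$ is a constant multiple of $Q_y(a)/P(x_1)$, and $\partial y_1$ is a constant multiple of $Q_x(a)/\tilde P(y_1)$. Since $Q_x\,\partial x_1+Q_y\,\partial y_1=0$, some polynomial $P(x)-\mu\tilde P(y)$, with $\mu\ne0$, vanishes on the curve. It is either zero or a constant multiple of $Q$, and in both cases $P$ and $\tilde P$ are constant. So the curve is a conic. After rescaling $\partial$, we have
$$
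\partial a=(Q_y(a),-Q_x(a)),\qquad\partial b=(-Q_y(b),Q_x(b)).
$$
It follows that $\zeta\,\partial\xi-\xi\,\partial\zeta=2(Q(a)-Q(b))=0$, so $\partial(z_1z_2)=0$ by (\ref{chord}).

The quartic $z^2Q(x_0+z,y_0+1/z)$ has roots $z_1,z_2,z_3,z_4$ with product $P/\tilde P$. Hence $\partial(z_3z_4)=0$. Either $z_4=z_3$, or the fourth intersection point is the other point of the conic on the line through $c$ with slope $-1/(z_3z_4)$. In both cases $\partial(z_3-z_4)=0$. Therefore $\partial z_3=0$, and so $\partial o=0$. This contradiction completes the proof of Lemma~\ref{nocurves}. $\Box$

\begin{thebibliography}{99}

\bibitem{Ag} S. I. Agafonov, Hexagonal circular 3-webs with reducible polar curves of degree three, arXiv:2306.11707.

\bibitem{Al} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang, and M. M. Wood, Remarks on the disproof of the unit distance conjecture, arXiv:2605.20695.

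\bibitem{BB} M. Bays and E. Breuillard, Projective geometries arising from Elekes--Szab\'o problems, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 627--681.

\bibitem{Bl} T. F. Bloom, Erd\H os Problem 104, {\tt www.erdosproblems.com/104}.

\bibitem{CF} B. Chazelle and J. Friedman, A deterministic view of random sampling and its use in geometry, {\em Combinatorica} 10 (1990), 229--249.

\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir, and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, {\em Discrete Comput. Geom.} 5 (1990), 99--160.

\bibitem{CS} K. Clarkson and P. Shor, Applications of random sampling in computational geometry, II, {\em Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{EGP} H. Edelsbrunner, L. Guibas, J. Pach, R. Pollack, R. Seidel, and M. Sharir, Arrangements of curves in the plane: topology, combinatorics, and algorithms, {\em Theoret. Comput. Sci.} 92 (1992), 319--336.

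\bibitem{El} G. Elekes, $n$ points in the plane can determine $n^{3/2}$ unit circles, {\em Combinatorica} 4 (1984), 131.

\bibitem{ESSz} G. Elekes, M. Simonovits, and E. Szab\'o, A combinatorial distinction between unit circles and straight lines: How many coincidences can they have?, {\em Combin. Probab. Comput.} 18 (2009), 691--705.

\bibitem{ESz} G. Elekes and E. Szab\'o, How to find groups? (And how to use them in Erd\H os geometry?), {\em Combinatorica} 32 (2012), 537--571.

\bibitem{GL} W. T. Gowers and J. Long, Partial associativity and rough approximate groups, {\em Geom. Funct. Anal.} 30 (2020), 1583--1647.

\bibitem{OAI} OpenAI, A power saving for planar unit distances, preprint, 2026, {\tt github.com/openai/math}.

\bibitem{RSS} O. E. Raz, M. Sharir, and J. Solymosi, On triple intersections of three families of unit circles, {\em Discrete Comput. Geom.} 54 (2015), 930--953.

\bibitem{RSdZ} O. E. Raz, M. Sharir, and F. de Zeeuw, Polynomials vanishing on Cartesian products: The Elekes--Szab\'o theorem revisited, {\em Duke Math. J.} 165 (2016), 3517--3566.

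\bibitem{So} J. Solymosi, Rich unit circles and planar unit distances, arXiv:2612.46499.

\bibitem{SZ} J. Solymosi and J. Zahl, Improved Elekes--Szab\'o type estimates using proximity, arXiv:2211.13294.

\end{thebibliography}
\end{document}
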